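\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cE{{\cal E}}
\def\cT{{\cal T}}
\def\Dir{{\rm Dir}}
\def\Neu{{\rm Neu}}

\begin{document}

\title{Nonlinear Israel Matching Conditions and Well-Posed Evolution
for a Fluid Brane without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $Z_2$-symmetric brane is a timelike boundary of the bulk spacetime whose
extrinsic curvature is fixed by the matter on it. Bucher and Carvalho found
boundary conditions under which the linearized Israel matching condition is
consistent with Lorentz gauge in the bulk. Consistency does not guarantee that
the coupled brane-bulk equations can be solved, because the standard energy
estimates lose derivatives. We prove that the full nonlinear problem is well
posed when the brane carries a tension and any finite number of barotropic
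fluids with sound speeds strictly between zero and the speed of light. Smooth
solutions exist locally in time, are unique up to isometry, and depend
continuously on the initial data. No symmetry or smallness is assumed, and the
bulk cosmological constant is arbitrary. The proof uses the fact that the bulk
and the fluid lose derivatives in disjoint regions of frequency space. The
sound speed cannot be allowed to vanish: for a dust brane we exhibit exact
linear modes whose growth rate increases without bound, as the square root of
the wavenumber.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the evolution of a brane carrying dynamical matter in the
Randall-Sundrum scenario \cite{rs}, without linearization and without symmetry.
The bulk is a $(d+1)$-dimensional spacetime with a timelike boundary $B$. The
cosmological case is $d=4$, but we allow any $d\ge3$. The field equations are
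the Einstein equations and the Israel matching condition,
\begin{align}
R_{ab}&=\frac{2\Lambda}{d-1}\,g_{ab}&&\text{in the bulk},\label{einstein}\\
K_{AB}-K\gamma_{AB}&=-\frac{\kappa^2}{2}\,\cT_{AB}&&\text{on }B,\label{israel}
\end{align}
where $\gamma_{AB}$ is the induced metric. For the stress-energy we take
\be
\cT_{AB}=-\sigma\gamma_{AB}+\sum\left[(\rho+p)u_Au_B+p\,\gamma_{AB}\right].
\label{stress}
\ee
The tension $\sigma$ is constant, and the sum runs over finitely many
separately conserved fluids. Each has a smooth equation of state $p(\rho)$ with
\be
\rho+p>0,\qquad 0<c^2\equiv p'(\rho)<1.\label{eos}
\ee

Bucher and Carvalho \cite{bc} linearized eqns.~(\ref{einstein}) and
(\ref{israel}) in the Lorentz gauge $\nabla^b\bar h_{ab}=0$, where
$\bar h_{ab}=h_{ab}-\frac12g_{ab}h^c{}_c$. They showed that the supplementary
conditions
\be
\bar h_{AN}=0,\qquad
\bar h_{NN;N}+K\bar h_{NN}-K^{AB}\bar h_{AB}=0\label{bc}
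\ee
preserve this gauge whenever the brane stress-energy is conserved. This does
not settle whether solutions exist, since the stress-energy is itself driven by
the metric. The Israel condition is of Neumann type, and with Neumann data the
boundary values of a wave are less regular than the fluid equations appear to
require.

We prove that the nonlinear problem is nevertheless well posed. Initial data on
a surface $\Sigma=\{t=0\}$ are called {\it admissible} if they satisfy the
constraints and the corner conditions at $\partial\Sigma$, as defined in section
\ref{sec:data}. By a {\it lens} we mean a compact region
$\Omega_T=\{t\ge0,\ \tau\le T\}$, where $dt$ and $d\tau$ are timelike with the
same orientation. For compact $\Sigma$ one may take $\tau=t$. Under assumption
(\ref{eos}) our results are as follows.
\begin{enumerate}
\item[(i)] Every smooth admissible data set has a smooth development solving
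eqns.~(\ref{einstein})--(\ref{stress}) on a neighborhood of $\Sigma$.
\item[(ii)] Any two developments of the same data are related near $\Sigma$ by
an isometry that fixes $\Sigma$ and identifies the branes and the fluids.
\item[(iii)] Let a solution be given on a neighborhood of a lens
$\Omega_{T_1}$, and let $T<T_1$. If a sequence of admissible data converges in
$C^\infty$ to its data, then all but finitely many of them have developments on
the whole of $\Omega_T$, and these converge in $C^\infty$ to the given solution.
\end{enumerate}
We also show that for dust, where $c=0$, continuous dependence fails already at
linear order.

Two earlier results come closest to ours. Deffayet \cite{deffayet} proved well-posedness of the
linear scalar perturbations of a homogeneous fluid or scalar field brane in a
maximally symmetric bulk, using the master variable of
\cite{mukohyama,kodama}. His argument treats one wavenumber at a time and gives
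no bound uniform in the wavenumber. Fournodavlos and Smulevici \cite{fs} proved
nonlinear well-posedness for an umbilic boundary of a four-dimensional vacuum
spacetime, which is a brane with tension but no matter. Our gauge and our proof
that it propagates follow \cite{bc} and \cite{fs}. Other work on timelike
boundaries treats prescribed rather than dynamical boundary data
\cite{fn,krsw,aa,sal}, and some such problems are ill posed \cite{lrsw}. We know
of no previous nonlinear result for matter on the brane without symmetry. The
loss of regularity for the Neumann problem, and its location in frequency space,
are well understood \cite{lt,tataru}, and exponentially weighted norms are a
standard tool \cite{bgs}. The new step is a pair of norms in which the bulk and
fluid estimates close on each other.

The paper is arranged as follows. Section \ref{sec:flat} treats two flat space
examples, one explaining the mechanism and the other proving the failure for
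dust. Section \ref{sec:gauge} extends Lorentz gauge and its boundary conditions
to the nonlinear theory. Section \ref{sec:linear} derives the basic estimates,
and section \ref{sec:coupled} uses them to solve the gauge-fixed equations. In
section \ref{sec:geometric} we recover the Einstein equations and prove
(i)--(iii). Section \ref{sec:discussion} collects the results. Two calculations
are placed in the appendices.

Our conventions are these. The signature is $(-,+,\ldots,+)$. Indices
$a,b,\ldots$ refer to the bulk and $A,B,\ldots$ to the brane. The inward unit
normal is $N$, and $K_{AB}=\frac12{\cal L}_Ng_{AB}$. All fields are smooth up to
the boundary. A field is called {\it flat} if it vanishes on $\Sigma$ together
with all its derivatives. Flat fields are extended by zero to $t<0$.

\section{Two Flat Space Examples: Sound on a Plane Mirror and Dust on a Sphere}
\label{sec:flat}

\subsection{Sound waves coupled to a plane mirror}

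This subsection is only motivation. Let $\Box h=0$ in the half-space $x>0$, and
on $x=0$ let
\be
\partial_xh=W,\qquad(\partial_t^2-c^2\Delta)W=\Delta h,
\ee
with $\Delta$ the spatial Laplacian of the mirror. For a mode
$e^{st+i{\bf k}\cdot{\bf y}}$ with ${\rm Re}\,s=\lambda\ge1$, the boundary values
obey
\be
h=-\frac{W}{\sqrt{s^2+k^2}},\qquad W=-\frac{k^2h}{s^2+c^2k^2}.
\ee
The first relation gains one power of frequency in general, but only half a
power near the light cone $s\approx\pm ik$. The second loses one power near the
sound cone $s\approx\pm ick$, and none elsewhere. Multiplying the two worst
cases suggests a net loss of half a derivative. For $0<c<1$, however, the two
cases never occur together, and the product of the two factors is
$O(1/\lambda)$ uniformly in $k$. For $c=0$ the product equals one at
$s\approx\sqrt k$, which signals an instability. We show next that this
instability is present in the gravitational problem.

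\subsection{A dust brane bounding a flat ball}
\label{sec:dust}

Set $n=d-1$ and $\Lambda=0$, and let the bulk be the region $r\le1$ of Minkowski
space. Eqn.~(\ref{israel}) holds with static dust of density $\rho=2/\kappa^2$
and tension $\sigma=2(n-1)/\kappa^2$.

Let $E=r\partial_r$, and let $L$ be minus the Laplacian of the unit $n$-sphere.
For any solution of $\Box\psi=0$ put $P=(E+n-1+L/n)\psi$ and, in Cartesian
coordinates,
\be
h_{tt}=r^2\psi_{tt}+(n-1)P,\qquad h_{ti}=x_i(E+n)\psi_t,\qquad
h_{ij}=P\delta_{ij}+x_ix_j\psi_{tt}.\label{mode}
\ee
This is a smooth solution of the linearized vacuum equations. It is the scalar
perturbation of \cite{mukohyama,kodama} with master variable $r^n\psi$, and we
verify it in Appendix \ref{app:mode}. We choose
\be
\psi=e^{st}\,r^{-(n-1)/2}\,\frac{I_\nu(sr)}{I_\nu(s)}\,Y_\ell,\qquad
\nu=\ell+\frac{n-1}{2},\quad s>0,
\ee
with $Y_\ell$ a normalized spherical harmonic, so that $L=\ell(\ell+n-1)$. At
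$r=1$ we have $E\psi=\zeta\psi$, where $\zeta=\ell+sI_{\nu+1}(s)/I_\nu(s)$ lies
between $\ell$ and $\ell+s$.

We keep the brane at $r=1$. The perturbations of $-K^t{}_t$ and of the angular
components $-K^i{}_j$ are $a$ and $b\,\delta^i_j$, with
\be
a=\partial_th_{tr}-\tfrac12\partial_rh_{tt},\qquad
b=\tfrac12(\partial_rP-h_{rr}).
\ee
There is no anisotropic stress, and eqn.~(\ref{israel}) gives
\begin{align}
\kappa^2\delta p&=-2[a+(n-1)b]
=\left[(n-1)\left(\zeta+n-1+\frac Ln\right)-s^2(\zeta+n-1)\right]\psi,\\
\kappa^2\delta\rho&=2nb=(\zeta+n-1)(L-n)\psi.
\end{align}
The mixed components of eqn.~(\ref{israel}) define $\delta u_i$, and the
conservation equations follow from the Codazzi identity. The matter therefore
remains dust precisely when
\be
s^2=(n-1)\left[1+\frac{\ell(\ell+n-1)}{n(\zeta+n-1)}\right].
\ee
The right side is continuous in $s$ and lies between $n-1$ and
$(n-1)(1+\ell/n)$. Hence there is a root $s_\ell=O(\sqrt\ell)$. For this root
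$\zeta=\ell+O(\sqrt\ell)$, and so
\be
s_\ell\sim\sqrt{\frac{n-1}{n}\,\ell}\qquad(\ell\to\infty).\label{growth}
\ee

Every Sobolev norm of the initial data of this mode is bounded by a power of
$\ell$, by elliptic regularity for $(\Delta-s^2)\psi=0$ with boundary value
$Y_\ell$. The density perturbation is gauge invariant because $\rho$ is
constant. It is nonzero for $\ell\ge2$ and grows as $e^{s_\ell t}$.
Consequently, at no time $t>0$ is $\|\delta\rho\|_{L^2}$ bounded by any Sobolev
norm of the data. The linearized problem is ill posed. This is the relativistic
form of the familiar instability of a cold Newtonian sheet \cite{toomre}. It
does not conflict with \cite{deffayet}, where the wavenumber is fixed.

\section{Lorentz Gauge Beyond Linear Order}
\label{sec:gauge}

\subsection{Initial data}
\label{sec:data}

The data consist of the metric and extrinsic curvature of $\Sigma$, the scalar
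product of the unit normals of $\Sigma$ and $B$ along $\partial\Sigma$, and, for
each fluid, the density and the part of the velocity tangent to
$\partial\Sigma$. The surface $\Sigma$ need not be compact or orthogonal to $B$.

A {\it formal solution} is a smooth metric $\tilde g$ and smooth fluid fields
obeying (\ref{eos}), defined near $t=0$ in $[0,\infty)\times\Sigma$, for which
$\Sigma$ is spacelike, $B$ is timelike, and the errors in all the field
equations are flat. Data are admissible if they are induced by a formal
solution. This condition is plainly necessary for a smooth development to exist.
Appendix \ref{app:jets} shows that the Taylor coefficients of a formal solution
are determined by the data, so admissibility is the usual set of constraints and
corner conditions.\footnote{It imposes no symmetry. For example, take any
analytic $\gamma_{AB}$ and fluids that solve the Euler equations and the
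contracted Gauss equation on $B$, with $K_{AB}$ given by eqn.~(\ref{israel}).
The Cauchy-Kovalevskaya theorem extends them locally into the bulk.}

We fix a formal solution as background, mark its fields with a tilde, and extend
it smoothly to small negative $t$. Near $B$ we use its Gaussian normal
coordinates $(y^A,x)$, so that $B=\{x=0\}$, $\tilde g_{xx}=1$ and
$\tilde g_{xA}=0$.

\subsection{The reduced equations and their boundary conditions}

For $g=\tilde g+h$ define the usual wave map gauge vector
\be
V^a=g^{bc}\left(\Gamma^a_{bc}-\tilde\Gamma^a_{bc}\right),
\ee
whose linearization is $\nabla_b\bar h^{ab}$. We replace eqn.~(\ref{einstein})
by
\be
R_{ab}-\nabla_{(a}V_{b)}=\frac{2\Lambda}{d-1}\,g_{ab},\label{reduced}
\ee
which has principal part $-\frac12g^{cd}\partial_c\partial_dh_{ab}$.

On $B$ we require $g_{xA}=0$. With $\alpha=\sqrt{g_{xx}}$, it follows that on $B$
\be
K_{AB}=\frac{\partial_xg_{AB}}{2\alpha},\qquad
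V^x=\frac{\partial_xg_{xx}}{2\alpha^4}-\frac K\alpha+\gamma^{AB}\tilde K_{AB}.
\ee
Put $S_{AB}=-\frac{\kappa^2}{2}[\cT_{AB}-\gamma_{AB}\cT^C{}_C/(d-1)]$. The
conditions
\be
g_{xA}=0,\qquad\partial_xg_{AB}=2\alpha S_{AB},\qquad
\partial_xg_{xx}=2\alpha^3\gamma^{AB}\bigl(S_{AB}-\alpha\tilde K_{AB}\bigr)
\label{nlbc}
\ee
are then equivalent to $g_{xA}=0$, the Israel condition, and $V^x=0$. About an
exact solution, $g_{xA}=0$ and $V^x=0$ linearize to eqn.~(\ref{bc}).

\subsection{The fluid equations}

For each fluid let $q=\int dp/(\rho+p)$. The Euler equations on $B$ are
\be
c^{-2}u^A\partial_Aq+u^A{}_{|A}=0,\qquad
u^Au^B{}_{|A}+(\gamma^{AB}+u^Au^B)\partial_Aq=0,\label{euler}
\ee
where the bar denotes the connection of $\gamma$. We write $u$ as the
$\gamma$-unit vector parallel to $\tilde u+v$, with $v$ orthogonal to $\tilde u$
in the background metric. The vectors $u_{(i)}=\partial u/\partial v^i$ span the
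$\gamma$-orthogonal complement of $u$. Contracting the second equation with them
gives the principal terms
\be
c^{-2}u^A\partial_Aq+u_{(j)}^A\partial_Av^j,\qquad
u_{(i)}^A\partial_Aq+\gamma(u_{(i)},u_{(j)})\,u^A\partial_Av^j.
\ee
The remaining terms contain no derivatives of $q$ or $v$, and are affine in the
first derivatives of $\gamma$.

The coefficient matrices $A^A$ are symmetric. The quadratic form of $A^A\xi_A$ is
\be
(u\cdot\xi)\left(c^{-2}\delta q^2+|\delta u|^2\right)+2\,\delta q\,(\delta u\cdot\xi).
\ee
It is positive definite when $u\cdot\xi>c|\xi_\perp|$, where $\xi_\perp$ is the
part of $\xi$ orthogonal to $u$. Since $c<1$, this includes every causal covector
with $u\cdot\xi>0$, {\it the null ones included}. We collect the variables
$(q-\tilde q,v)$ of all the fluids into one vector $W$.

\subsection{General form of the system}

Choose an auxiliary Riemannian metric that is a product in $(y,x)$ near $B$, with
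connection $D$. It is used for all pointwise norms and scalar products of fields.
Near $B$ it splits $h$ orthogonally into $h_\Dir=(h_{xA})$ and
$h_\Neu=(h_{AB},h_{xx})$. The connection preserves this splitting, and
$D_x=\partial_x$. Eqns.~(\ref{reduced}), (\ref{nlbc}) and (\ref{euler}) take the
form
\be
\begin{aligned}
g^{ab}(h)D_aD_bh&=f(h,Dh)+e_1&&\text{in the bulk},\\
h_\Dir=0,\qquad\partial_xh_\Neu&=F(h,W)+e_2&&\text{on }B,\\
A^A(h,W)D_AW&=b^A(h,W)D_Ah+G(h,W)+e_3&&\text{on }B.
\end{aligned}\label{system}
\ee
Here $e=(e_1,e_2,e_3)$ is the error of the background. Sections \ref{sec:linear}
and \ref{sec:coupled} use only the following properties.
\begin{enumerate}
\item[(a)] The coefficients are smooth in their arguments and in position, for
small $|h|+|W|$. The functions $f,F,G$ vanish when their arguments do, and $e$ is
flat.
\item[(b)] $g(0)=\tilde g$, and $g^{xA}=0$ on $B$ whenever $h_\Dir=0$ there.
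\item[(c)] The $A^A$ are symmetric. The matrix $\tilde A^A\xi_A$, where
$\tilde A^A=A^A(0,0)$, is positive definite for every nonzero causal covector
$\xi$ of $B$ oriented like $dt$.
\end{enumerate}
In particular $h$ may be any other field with such a splitting, and $W$ may be
absent.

\section{Energy Estimates in the Bulk and on the Brane}
\label{sec:linear}

Fix a lens $\Omega=\Omega_{T_1}$ and numbers $T<T'<T_1$. In this section $h$,
$W$ and all sources are flat. The coefficients $g^{ab}$ and $A^A$ are given
smooth functions, with $g^{xA}=0$ on $B$ and $A^A$ symmetric. They are assumed
to lie within $\epsilon_0$ of their background values in $C^0$, with
$\epsilon_0$ fixed below.

Let $r_0=[d/2]+2$. The symbol $\lesssim$ hides a constant that depends on the
background and on $C^{r_0}$ bounds for the coefficients, but not on the parameter
$\lambda$. We take $\lambda\ge1$ larger than a constant of the same kind.

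\subsection{Two norms}

Write $u_\lambda=e^{-\lambda\tau}u$. Let $\|u\|_\Omega$ and $\|u\|_B$ be the
$L^2$ norms of $u_\lambda$ over $\Omega$ and $B\cap\Omega$, and put
$\|h\|_1=\|Dh\|_\Omega+\lambda\|h\|_\Omega$. Choose a future timelike vector
field $X$ tangent to $B$. Integrating the divergence of $|u_\lambda|^2X$, and
applying the usual trace inequality, we have
\be
\lambda\|u\|_\Omega\lesssim\|Du\|_\Omega,\qquad
\lambda^{1/2}\|u\|_B\lesssim\|u\|_1.\label{hardy}
\ee

We now separate the two cones. Fix $p\in B\cap\Omega_{T'}$. Near $p$ choose
coordinates $y$ and orthonormal frames that are independent of $x$ and respect
the splitting. By (c) and compactness there is a $\delta>0$ such that
\be
|\tilde A^A(p)\xi_Aw|\ge\delta|\xi||w|\quad\text{whenever}\quad
\tilde\gamma^{AB}(p)\xi_A\xi_B\le2\delta|\xi|^2.\label{gap}
\ee
Choose a smooth even function $m(\xi)$ on $\mathbb R^d$ with values in $[0,1]$,
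homogeneous of degree zero for $|\xi|\ge1$, such that
\be
\begin{aligned}
m&=0&&\text{where }\tilde\gamma^{AB}(p)\xi_A\xi_B\le\delta|\xi|^2,\\
m&=1&&\text{where }\tilde\gamma^{AB}(p)\xi_A\xi_B\ge2\delta|\xi|^2
\text{ and }|\xi|\ge1.
\end{aligned}
\ee
Thus $m$ is supported on spacelike frequencies, while the fluid operator is
elliptic on the support of $1-m$. Let $\omega=(\lambda^2+|\xi|^2)^{1/2}$. We use
the same letter for a function of $\xi$ and for the corresponding Fourier
multiplier in $y$.

After division by $g^{xx}$, the principal part of the wave operator is
\be
\Box_p=\partial_x^2+2\beta^A\partial_A\partial_x+c^{AB}\partial_A\partial_B,
\qquad\beta^A=0\text{ at }x=0.
\ee
We take the neighborhood of $p$ and the number $\epsilon_0$ so small that
$c^{AB}-\tilde\gamma^{AB}(p)$ and $A^A-\tilde A^A(p)$ are small compared with
$\delta$. Interpolating with a cutoff, we extend $\beta^A$, $c^{AB}$ and $A^A$ to
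all $(y,x)$, so that they are constant outside a compact set and keep these
properties. We also take $\epsilon_0$ so small that $X$ and $d\tau$ remain
timelike and $A^A\partial_A\tau$ remains positive.

Finitely many such neighborhoods, contained in $\{\tau<T_1\}$, cover
$B\cap\Omega_{T'}$. Choose cutoffs $\chi_j$ supported in them, with
$\sum\chi_j^2=1$ near $B\cap\Omega_{T'}$. Our two norms are
\begin{align}
\|h\|_\cX&=\|h\|_1+\lambda^{-1/2}\sum_j
\bigl\|\partial_y\,m_j(\chi_jh_\lambda)\bigr\|_{L^2(x=0)},\\
\|W\|_\cY&=\lambda^{1/2}\|W\|_B+\sum_j
\bigl\|\omega^{1/2}(1-m_j)(\chi_jW_\lambda)\bigr\|_{L^2(x=0)}.
\end{align}
Each demands half a derivative more on $B$ than the energy provides, on
complementary sets of frequencies.

We need four elementary facts. First, if $\varphi(\xi)$ has Lipschitz constant
$C_\varphi$ and $a(y)$ is constant outside a fixed compact set, then
\be
\|[\varphi,a]u\|_{L^2}\lesssim C_\varphi\|a\|_{C^{r_0}}\|u\|_{L^2}.\label{comm}
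\ee
Indeed, in Fourier space the kernel is
$(\varphi(\xi)-\varphi(\eta))\hat a(\xi-\eta)$, and $|\xi|\hat a(\xi)$ is
integrable because $r_0>d/2+1$. The symbols $\xi_Am$, $\xi_A\omega^{-1/2}$ and
$\xi_A\omega^{-1/2}(1-m)$ have $C_\varphi\lesssim1$, while $\omega^{1/2}(1-m)$
has $C_\varphi\lesssim\lambda^{1/2}$.

Second, applying eqn.~(\ref{comm}) to the last of these symbols gives
\be
\|aW\|_\cY\lesssim\|a\|_{C^{r_0}}\|W\|_\cY.\label{mult}
\ee

Third, the inequality
$\|\omega^{1/2}u\|^2_{L^2(x=0)}\le2\|\omega u\|_{L^2}\|\partial_xu\|_{L^2}$ and
eqn.~(\ref{hardy}) give
\be
\|\omega^{1/2}(\chi_jh_\lambda)\|_{L^2(x=0)}\lesssim\|h\|_1,\qquad
\|h|_B\|_\cY\lesssim\|h\|_1.\label{trace}
\ee

Fourth, if $W$ or the coefficient $a^A$ vanishes for $\tau\ge T'$, then
\be
\left|\int_Be^{-2\lambda\tau}\,W\cdot a^AD_Ah\right|
\lesssim\|a\|_{C^{r_0}}\|W\|_\cY\|h\|_\cX.\label{pair}
\ee
To prove this, use eqn.~(\ref{mult}) to absorb $a^A$ and the volume element into
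$W$, and insert $\sum\chi_j^2=1$. Moving $\chi_je^{-\lambda\tau}$ inside the
derivative costs $\lambda\|W\|_B\|h\|_B\lesssim\|W\|_\cY\|h\|_1$. There remain
the integrals of $\chi_jW_\lambda\cdot\partial_A(\chi_jh_\lambda)$. Writing
$1=m_j+(1-m_j)$, we bound each by
\be
\|\chi_jW_\lambda\|_{L^2}\|\partial_ym_j(\chi_jh_\lambda)\|_{L^2}
+\|\omega^{1/2}(1-m_j)(\chi_jW_\lambda)\|_{L^2}\|\omega^{1/2}(\chi_jh_\lambda)\|_{L^2}.
\ee
Eqn.~(\ref{pair}) now follows from eqn.~(\ref{trace}).

\subsection{The bulk}

Suppose that $g^{ab}D_aD_bh=f$, with $h_\Dir=0$ and $\partial_xh_\Neu=F$ on $B$,
and that $F$ vanishes for $\tau\ge T'$. We show that
\be
\lambda\|h\|_\cX\lesssim\|f\|_\Omega+\|F\|_\cY.\label{bulk}
\ee

Let $Q_{ab}=D_ah\cdot D_bh-\frac12g_{ab}g^{cd}D_ch\cdot D_dh$, and integrate the
divergence of $e^{-2\lambda\tau}Q_{ab}X^b$ over $\Omega$. The derivative of the
weight produces a definite term comparable to $\lambda\|Dh\|_\Omega^2$. The flux
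through $\tau=T_1$ has the same sign and may be dropped. Since $X$ is tangent to
$B$ and $N$ is parallel to $\partial_x$, the flux through $B$ is
$e^{-2\lambda\tau}\sqrt{g^{xx}}\,F\cdot D_Xh_\Neu$. The other terms are bounded
by $\|f\|_\Omega\|h\|_1+\|h\|_1^2$. Eqns.~(\ref{hardy}) and (\ref{pair}) therefore
give
\be
\lambda\|h\|_1^2\lesssim\lambda^{-1}\|f\|_\Omega^2+\|F\|_\cY\|h\|_\cX.
\label{bulk1}
\ee

It remains to estimate the boundary term in the $\cX$ norm, to which $h_\Dir$
does not contribute. In one patch set $v=m(\chi\,h_{\Neu,\lambda})$. The
coefficient of $\partial_x^2$ in $\Box_p$ is constant, and every other term
contains a tangential derivative. Eqn.~(\ref{comm}), applied at each $x$ to the
symbol $\xi_Am$, thus yields
\be
\|\partial v\|_{L^2}\lesssim\|h\|_1,\qquad
\|\Box_pv\|_{L^2}\lesssim\|f\|_\Omega+\lambda\|h\|_1.
\ee
Multiplying $\Box_pv$ by $2\partial_xv$ and integrating by parts over $x>0$, we
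obtain
\be
\int_{x=0}\left(c^{AB}\partial_Av\cdot\partial_Bv-|\partial_xv|^2\right)
\lesssim\|\partial v\|_{L^2}^2+\|\Box_pv\|_{L^2}\|\partial v\|_{L^2}.
\ee
By the support of $m$ and Plancherel's theorem, the first term on the left is at
least $\frac\delta2\|\partial_yv\|^2_{L^2(x=0)}$. The boundary condition gives
$\|\partial_xv\|_{L^2(x=0)}\lesssim\|F\|_B+\lambda\|h\|_B$. Hence
\be
\|\partial_yv\|^2_{L^2(x=0)}\lesssim
\|F\|_B^2+\lambda\|h\|_1^2+\lambda^{-1}\|f\|_\Omega^2,
\ee
and so
$\|h\|_\cX^2\lesssim\|h\|_1^2+\lambda^{-2}(\|f\|_\Omega^2+\|F\|_\cY^2)$.
Combining this with eqn.~(\ref{bulk1}) proves eqn.~(\ref{bulk}).

\subsection{The brane}

Suppose that $A^AD_AW=b^AD_Ah+G$, where $b^A$ is bounded in $C^{r_0}$ and
vanishes for $\tau\ge T'$. We show that
\be
\|W\|_\cY\lesssim\|h\|_\cX+\lambda^{-1/2}\|G\|_B.\label{brane}
\ee

Take the scalar product of the equation with $e^{-2\lambda\tau}W$ and integrate.
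The symmetry of $A^A$, the positivity of $A^A\partial_A\tau$, and
eqn.~(\ref{pair}) give
\be
\lambda\|W\|_B^2\lesssim\lambda^{-1}\|G\|_B^2+\|W\|_\cY\|h\|_\cX.\label{brane1}
\ee

Next, in one patch set $w=\omega^{-1/2}(1-m)(\chi W_\lambda)$. By
eqn.~(\ref{gap}) and Plancherel's theorem,
\be
\|\omega w\|_{L^2}\lesssim\|\tilde A^A(p)\partial_Aw\|_{L^2}+\lambda\|w\|_{L^2}.
\ee
We may replace $\tilde A^A(p)$ by $A^A$, since the difference is small compared
with $\delta$ and can be absorbed on the left. Also
$\lambda\|w\|_{L^2}\lesssim\lambda^{1/2}\|W\|_B$. By eqn.~(\ref{comm}), commuting
$A^A\partial_A$ through $\omega^{-1/2}(1-m)$ costs only $\|W\|_B$. Finally,
\be
A^A\partial_A(\chi W_\lambda)=b^A\partial_A(\chi h_\lambda)+R,\qquad
\|R\|_{L^2}\lesssim\|G\|_B+\lambda\|W\|_B+\lambda\|h\|_B.
\ee
The operator $\omega^{-1/2}$ has norm at most $\lambda^{-1/2}$, and
eqns.~(\ref{comm}) and (\ref{trace}) show that
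$\|\omega^{-1/2}b^A\partial_A(\chi h_\lambda)\|_{L^2}\lesssim\|h\|_1$. Summing
over the patches, we find
\be
\|W\|_\cY\lesssim\lambda^{1/2}\|W\|_B+\lambda^{-1/2}\|G\|_B+\|h\|_1.
\ee
Together with eqn.~(\ref{brane1}) this proves eqn.~(\ref{brane}).

Estimate (\ref{bulk}) takes $\cY$ to $\cX$ with a gain of $\lambda^{-1}$, and
estimate (\ref{brane}) takes $\cX$ back to $\cY$. No derivative is lost in going
around the loop.

\section{Solution of the Coupled Brane-Bulk System}
\label{sec:coupled}

\subsection{Uniqueness}
\label{sec:unique}

Consider first a linear system of the form (\ref{system}), with smooth
coefficients and $e=0$. We take its principal coefficients as the background in
section \ref{sec:linear}. Let $(h,W)$ be a flat solution on $\Omega$, and let
$T_0<T$. Multiply the solution by a function of $\tau$ equal to one for
$\tau\le T_0$ and to zero for $\tau\ge T$. The product, again called $(h,W)$,
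solves the same system with smooth sources supported in $T_0\le\tau\le T$. We may
then cut off $b^A$ between $T$ and $T'$ without changing the equations.

Put $\cE=\lambda^{1/2}\|h\|_\cX+\|W\|_\cY$. Eqns.~(\ref{bulk}) and (\ref{brane}),
with eqns.~(\ref{mult}) and (\ref{trace}), give
\be
\cE\lesssim\lambda^{-1/2}\cE+\lambda e^{-\lambda T_0}.
\ee
Letting $\lambda\to\infty$ shows that the solution vanishes for $\tau<T_0$. Since
$T_0$ may be taken arbitrarily close to $T_1$, it vanishes throughout $\Omega$.

The difference of two flat solutions of the nonlinear system satisfies a linear
system of this kind wherever both are small, and in particular near $\Sigma$.
Every point $p\in\Sigma$ has arbitrarily small lenses as neighborhoods: take
$\tau=t+|z-z(p)|^2$, with $z$ spatial coordinates. Two flat solutions of
eqn.~(\ref{system}) defined near $p$ therefore agree near $p$.

\subsection{Higher derivatives}

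Let $\theta(\tau)$ be a smooth function with values in $[0,1]$, equal to one for
$\tau\le T$ and to zero for $\tau\ge T'$. Given small flat $(h,W)$ with
$h_\Dir=0$ on $B$, define $(h',W')$ to be the flat solution on $\Omega$ of
\be
\begin{aligned}
g^{ab}(\theta h)D_aD_bh'&=\theta\,[f(h,Dh)+e_1],\\
h'_\Dir=0,\qquad\partial_xh'_\Neu&=\theta\,[F(h,W)+e_2],\\
A^A(\theta h,\theta W)D_AW'&=\theta\,[b^A(h,W)D_Ah+G(h,W)+e_3].
\end{aligned}\label{iterate}
\ee
These are two decoupled linear problems. One is a symmetric hyperbolic system
without boundary. The other is a system of wave equations with scalar principal
part, each component obeying a Dirichlet or a Neumann condition. We use the
classical fact that such problems, with smooth coefficients and smooth flat
sources, have unique smooth flat solutions on a lens \cite{ikawa,bgs,st}. A fixed
point of the map $(h,W)\mapsto(h',W')$ solves eqn.~(\ref{system}) on $\Omega_T$.

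Choose finitely many vector fields that span the tangent spaces of the surfaces
$x={\rm const}$ in a collar of $B$, and all directions outside a thinner collar.
Near $B$ we take them tangent to these surfaces and independent of $x$. Let $Z^I$
denote a product of $|I|$ covariant derivatives along them. Near $B$ the $Z^I$
commute with $\partial_x$ and preserve the splitting. Define
\begin{gather}
\|h\|_{k+1}=\sum_{i\le k}\|D^ih\|_1,\\
\cE_k(h,W)=\lambda^{1/2}\|h\|_{k+1}+\sum_{|I|\le k}
\left(\lambda^{1/2}\|Z^Ih\|_\cX+\|Z^IW\|_\cY\right).
\end{gather}
Let $\mu$ and $\mu'$ be the unweighted $C^{s_k}$ norms of $(h,W)$ and $(h',W')$,
where $s_k=[k/2]+r_0+1$. We claim that, for $\lambda$ large in terms of $k$ and
$\mu$,
\be
\cE_k(h',W')\le C_k(\mu)\,\lambda^{-1/2}(1+\mu')\,\cE_k(h,W)
+C_k(\mu,\lambda)\,\|e\|_{C^{k+1}}.\label{tame}
\ee
In the proof the implied constants may depend on $k$ and $\mu$. We omit the terms
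linear in $e$, which are bounded by the last term of eqn.~(\ref{tame}).

Apply $Z^I$ with $|I|\le k$ to eqn.~(\ref{iterate}). In each product that arises,
at most one factor carries more than $k/2+1$ derivatives. We place the factor
with the most derivatives in the weighted norm, and bound the others pointwise by
$\mu$ or $\mu'$. By (a), terms in which no derivative falls on the unknowns still
contain a factor $h$, $Dh$ or $W$.

It follows that $Z^Ih'$ solves a wave equation whose source satisfies
\be
\|f_I\|_\Omega\lesssim\|h'\|_{k+1}+(1+\mu')\|h\|_{k+1}.
\ee
Its Neumann data are sums of terms $a\,Z^JW$ and $a\,Z^Jh$ with $|J|\le k$. Each
coefficient $a$ involves at most $k/2$ derivatives of $(h,W)$ and so is bounded
in $C^{r_0}$. Eqns.~(\ref{mult}), (\ref{trace}) and (\ref{bulk}) give
\be
\lambda\sum_{|I|\le k}\|Z^Ih'\|_\cX\lesssim
\|h'\|_{k+1}+(1+\mu')\|h\|_{k+1}+\sum_{|I|\le k}\|Z^IW\|_\cY.\label{high1}
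\ee

To recover the normal derivatives, solve the wave equation for $\partial_x^2h'$
and differentiate it up to $k-1$ times. A derivative of order $k+1$ containing
$i\ge2$ normal derivatives is thereby expressed through derivatives of the same
order containing fewer, together with terms involving at most $k$ derivatives of
$h$ and $h'$. By eqn.~(\ref{hardy}) the latter gain a factor $\lambda^{-1}$.
Induction on $i$ gives
\be
\|h'\|_{k+1}\lesssim\sum_{|I|\le k}\|Z^Ih'\|_1
+\lambda^{-1}\left[\|h'\|_{k+1}+(1+\mu')\|h\|_{k+1}\right].\label{high2}
\ee

On the brane we have $A^AD_AZ^IW'=\theta b^AD_AZ^Ih+G_I$, where $G_I$ contains at
most $k$ tangential derivatives of any one field. By eqn.~(\ref{brane}),
\be
\|Z^IW'\|_\cY\lesssim\|Z^Ih\|_\cX+\lambda^{-1}\sum_{|J|\le k}
\left[\|Z^JW'\|_\cY+(1+\mu')\left(\|Z^JW\|_\cY+\|Z^Jh\|_1\right)\right].
\label{high3}
\ee
For large $\lambda$ the primed terms on the right of
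eqns.~(\ref{high1})--(\ref{high3}) are absorbed, and eqn.~(\ref{tame}) follows.

\subsection{Existence for small sources}
\label{sec:small}

Let $k_0=2d+10$. For $k\ge k_0$, Sobolev's inequality bounds the $C^{s_k}$ norm
by $\cE_{k-1}$, and hence also by $\cE_k$, with a constant depending on
$\lambda$. We shall choose a weight $\lambda_k$ and a radius $R_k$ for each
$k\ge k_0$. Let ${\cal K}$ be the set of smooth flat $(h,W)$ on $\Omega$ with
$h_\Dir=0$ on $B$ and $\cE_k\le R_k$ for all $k\ge k_0$, where $\cE_k$ is taken
with weight $\lambda_k$.

For $k=k_0$, fix $\lambda_{k_0}$ so that eqn.~(\ref{tame}) holds for $\mu\le1$
with $C_{k_0}(1)\lambda_{k_0}^{-1/2}\le\frac14$. Put
$R_{k_0}=2C_{k_0}(1,\lambda_{k_0})\|e\|_{C^{k_0+1}}$. Let $C_S$ be the Sobolev
constant, so that $\mu\le C_S\cE_{k_0}(h,W)$ and $\mu'\le C_S\cE_{k_0}(h',W')$.
If $e$ is small enough, then $C_SR_{k_0}\le1$, and the coefficients of
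eqn.~(\ref{iterate}) are within $\epsilon_0$ of the background for all
$(h,W)\in{\cal K}$. Eqn.~(\ref{tame}) then gives
\be
\cE_{k_0}(h',W')\le\tfrac14R_{k_0}+\tfrac14\cE_{k_0}(h',W')+\tfrac12R_{k_0},
\ee
so that $\cE_{k_0}(h',W')\le R_{k_0}$.

For $k>k_0$ we proceed inductively. Both $(h,W)$ and its image obey the bound at
order $k-1$, so $\mu$ and $\mu'$ are at most some number $\mu_k$ that is already
determined. Choose $\lambda_k$ so large that eqn.~(\ref{tame}) holds with
$C_k(\mu_k)(1+\mu_k)\lambda_k^{-1/2}\le\frac12$, and put
$R_k=2C_k(\mu_k,\lambda_k)\|e\|_{C^{k+1}}$. The bound at order $k$ is then
preserved as well.

The map therefore sends ${\cal K}$ into itself. This set is nonempty, convex,
closed and bounded in $C^\infty$, and hence compact. The map is continuous: if
the arguments converge, every limit point of the images solves the limiting
linear problems, whose solution is unique. The Schauder-Tychonoff theorem
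provides a fixed point.

We have shown that there is an $\epsilon>0$ such that, whenever
$\|e\|_{C^{k_0+1}(\Omega)}\le\epsilon$, eqn.~(\ref{system}) has a smooth flat
solution on $\Omega_T$. It satisfies
\be
\|h\|_{H^{k+1}(\Omega_T)}+\|W\|_{H^k(B\cap\Omega_T)}
\le C_k\|e\|_{C^{k+1}(\Omega)},\qquad k\ge k_0,\label{final}
\ee
where $C_k$ depends on a bound for $\|e\|_{C^k}$. The constants depend on the
background only through bounds on finitely many derivatives and through the
strict inequalities used in section \ref{sec:linear}. They may therefore be taken
uniform along a sequence of backgrounds converging in $C^\infty$.

\subsection{Existence near the initial surface}
\label{sec:local}

Now let $e$ be flat but of any size, and take a lens around $p\in\Sigma$. Replace
$e$ by $\eta(t/t_0)\,e$, where $\eta$ equals one on $[0,1]$ and vanishes beyond
$2$. Because $e$ is flat, every $C^k$ norm of the new source tends to zero with
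$t_0$. For small $t_0$, section \ref{sec:small} gives a solution, and it solves
the original system in the neighborhood $\Omega_T\cap\{t<t_0\}$ of $p$.

By section \ref{sec:unique}, any two of these local solutions agree near each
point of $\Sigma$ common to their domains. They thus form a section over $\Sigma$
of the sheaf of germs of solutions. A section of a sheaf over a closed subset of
a paracompact space extends to a neighborhood of that subset \cite{godement}.
Hence eqn.~(\ref{system}) has a flat solution on a neighborhood of all of
$\Sigma$.

\section{From the Reduced System to the Einstein Equations}
\label{sec:geometric}

\subsection{Compatibility of the boundary conditions with the gauge}
\label{sec:prop}

Let $(h,W)$ be a flat solution of eqns.~(\ref{reduced}), (\ref{nlbc}) and
(\ref{euler}). Since $h$ is flat, so is $V$. The contracted Bianchi identity
applied to eqn.~(\ref{reduced}) gives
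\be
\nabla^b\nabla_bV_a+R_a{}^bV_b=0.
\ee
On $B$ we have $V_x=0$ by eqn.~(\ref{nlbc}). The Codazzi identity, the Israel
condition and the Euler equations imply
\be
R_{NA}=\left(K_A{}^B-K\delta_A^B\right)_{|B}
=-\frac{\kappa^2}{2}\,\cT_A{}^B{}_{|B}=0.
\ee
The $xA$ component of eqn.~(\ref{reduced}) then reads $\nabla_{(x}V_{A)}=0$, that
is,
\be
\partial_xV_A=2\alpha K_A{}^BV_B.
\ee
Thus $V$ solves a homogeneous linear system of the form (\ref{system}), with
Dirichlet component $V_x$ and Neumann components $V_A$. By section
\ref{sec:unique}, $V=0$ on every lens on which the reduced equations hold, and
eqn.~(\ref{einstein}) is satisfied there. Since $h$ and $W$ are flat, the initial
data are those of the background. With section \ref{sec:local}, this proves (i).

\subsection{Uniqueness up to isometry}

Let $g_1$ and $g_2$, with their fluids, be two developments of the same data. By
Appendix \ref{app:jets} we may place them on the same manifold, with the same
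boundary, in such a way that their difference is flat. We seek a wave map $\Phi$
from $g_2$ to $g_1$ that differs from the identity by a flat term, maps $B$ to
$B$, and sends the $g_2$-normal $N_2$ to a vector normal to $B$ for $g_1$.

In Gaussian coordinates $z=(y,x)$ for $g_1$, write $\Phi^a=z^a+\xi^a$. The
conditions are
\be
\Box_{g_2}\Phi^a+(\Gamma_1)^a_{bc}(\Phi)\,g_2^{ef}\partial_e\Phi^b\partial_f\Phi^c=0,
\qquad\xi^x|_B=0,\qquad N_2(\xi^A)|_B=-N_2(y^A).
\ee
Here $g_1$ is extended smoothly across $B$. This is a system of the form
(\ref{system}), with background $g_2$, no $W$, and flat sources. Near interior
points the same equation holds in any chart, without boundary conditions. By
sections \ref{sec:unique} and \ref{sec:local}, local solutions exist and are
unique. The problem does not depend on the chart, so they combine into a map
$\Phi$, which is a diffeomorphism near $\Sigma$.

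Now take $\tilde g=g_1$ and $g=\Phi_*g_2$. The wave map equation says that $V=0$,
and the condition on the normal says that $g_{xA}=0$ on $B$. Hence $g-g_1$ and the
difference of the fluid variables form a flat solution of eqn.~(\ref{system})
with $e=0$. By section \ref{sec:unique} they vanish near $\Sigma$. This proves
(ii).

\subsection{Dependence on the data}

Consider a solution and a sequence of data as in (iii). By Appendix
\ref{app:jets}, these data are induced by formal solutions that are defined near
$\Omega_{T_1}$ and converge in $C^\infty$ to the given solution. Their errors $e$
therefore tend to zero in $C^\infty$. Use each formal solution as a background.
Section \ref{sec:small}, whose constants are uniform along the sequence, gives
solutions on $\Omega_T$ for all but finitely many of them. By section
\ref{sec:prop} these solve the Einstein equations, and by eqn.~(\ref{final}) they
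converge to the given solution. This proves (iii).

\section{Discussion}
\label{sec:discussion}

We have considered a $Z_2$-symmetric brane carrying a tension and barotropic
fluids with $\rho+p>0$ and $0<c<1$. For every smooth admissible data set, the
Einstein equations, the Israel condition and the Euler equations have a smooth
solution near the initial surface. This solution is unique up to isometry and
depends continuously on the data. In particular, sufficiently small admissible
perturbations of a smooth braneworld cosmology with such matter can be evolved
nonlinearly throughout any given lens in it.

The solution is constructed in the gauge
$g^{bc}(\Gamma^a_{bc}-\tilde\Gamma^a_{bc})=0$, with the boundary conditions
\be
g_{xA}=0,\qquad\partial_xg_{AB}=2\alpha S_{AB},\qquad
\partial_xg_{xx}=2\alpha^3\gamma^{AB}\bigl(S_{AB}-\alpha\tilde K_{AB}\bigr).
\ee
Their linearization about an exact solution is the problem formulated in
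\cite{bc}. Coupled to the linearized fluids, that problem is again of the form
(\ref{system}), and by linearity its sources need not be small. Sections
\ref{sec:unique} and \ref{sec:small} thus show that it is uniquely solvable on
any lens of any such background, with bounds that involve no decomposition into
modes.

The two restrictions on the sound speed have different status. The restriction
$c>0$ cannot be removed, because the dust modes of section \ref{sec:dust} grow at
the unbounded rate (\ref{growth}). We proved this for one background with
$\Lambda=0$. We expect the same short-distance behavior for dust on other
backgrounds, but have not proved it. The restriction $c<1$ enters through
eqn.~(\ref{gap}). For $c=1$, and for a canonical scalar field on the brane, the
two cones coincide and our estimates do not apply. We leave that case open. We
have also not treated shells without $Z_2$ symmetry, whose transverse motion
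brings instabilities of its own \cite{psp}.

\appendix

\section{Verification of the Vacuum Perturbation in the Ball}
\label{app:mode}

We check that eqn.~(\ref{mode}) solves the linearized vacuum equations when
$\psi_{tt}=\Delta\psi$, with $\Delta$ the Laplacian of $\mathbb R^{n+1}$. Both $E$
and $L$ have polynomial coefficients, so $h$ is smooth at the origin. We use
\be
\Delta E=(E+2)\Delta,\qquad[\Delta,L]=0,\qquad r^2\Delta=E(E+n-1)-L,
\ee
and write $\beta=(E+n)\psi_t$. These relations imply
\be
\Delta P=(E+n+1+L/n)\psi_{tt}=P_{tt}+2\psi_{tt},\qquad
\Delta\beta=(E+n+2)\psi_{ttt}.
\ee

The Hamiltonian constraint is satisfied, since
\be
\partial_i\partial_jh_{ij}-\Delta h_{ii}
=-n\Delta P+\left[nE+n(n+1)+L\right]\psi_{tt}=0.
\ee
The extrinsic curvature of a constant time slice is given by
\be
2k_{ij}=\partial_th_{ij}-2\partial_{(i}h_{j)t}
=(P_t-2\beta)\delta_{ij}+x_ix_j\psi_{ttt}-2x_{(i}\partial_{j)}\beta.
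\ee
Its divergence is $2\partial_jk_{ij}=\partial_i[P_t-(E+n+3)\beta]$, and its trace
is $2k_{jj}=(n+1)(P_t-2\beta)+r^2\psi_{ttt}-2E\beta$. The momentum constraint
follows:
\be
2(\partial_jk_{ij}-\partial_ik_{jj})
=\partial_i\left[(E+n-1)\beta-nP_t-r^2\psi_{ttt}\right]=0.
\ee
Finally, the linearized Ricci tensor $\bar R_{ij}$ of the slice satisfies
\begin{align}
2\bar R_{ij}&=-\partial_i\partial_jh_{tt}
-\left[\Delta P-2(E+n+1)\psi_{tt}\right]\delta_{ij}
+2x_{(i}\partial_{j)}\beta_t-x_ix_j\Delta\psi_{tt}\nonumber\\
&=-\partial_i\partial_jh_{tt}-2\partial_tk_{ij}.
\end{align}
This is the linearized evolution equation $R_{ij}=0$, which with the constraints
gives $R_{ab}=0$.

\section{Taylor Coefficients of a Formal Solution}
\label{app:jets}

We show that a formal solution is determined by its data, up to flat terms and a
diffeomorphism fixing $\Sigma$, and that it may be chosen to depend continuously
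on them.

Extend the metric and $\Sigma$ smoothly across $B$, and use Gaussian coordinates
$(t,z)$ based on $\Sigma$, in which $g=-dt^2+\bar g(t)$. The spatial components of
eqn.~(\ref{einstein}) express $\partial_t^2\bar g$ in terms of $\bar g$,
$\partial_t\bar g$ and the spatial derivatives of $\bar g$, up to a flat error.
All time derivatives of $\bar g$ on $\Sigma$ are therefore determined by the data.

Near a point of $\partial\Sigma=\{z^1=0\}$ the brane is a graph
$z^1=\phi(t,z')$. We have $\phi=0$ at $t=0$, and $\partial_t\phi$ is fixed there
by the scalar product of the normals. The trace of eqn.~(\ref{israel}) is
$K=\kappa^2\cT^A{}_A/[2(d-1)]$. Its left side is a nonzero multiple of
$\gamma^{AB}\partial_A\partial_B\phi$, plus terms in $\phi$ and its first
derivatives. Since $\partial\Sigma$ is spacelike, $\gamma^{tt}\ne0$, and the
equation can be solved for $\partial_t^2\phi$. The Euler equations can be solved
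for the time derivatives of the fluid variables, in terms of those variables,
their spatial derivatives, and at most two derivatives of $\phi$.

Suppose that the time derivatives of $\phi$ through order $j+1$, and of the fluid
through order $j$, are known on $\partial\Sigma$. This holds for $j=0$.
Differentiating the first equation $j$ times gives $\partial_t^{j+2}\phi$.
Differentiating the Euler equations $j$ times then gives the fluid derivatives of
order $j+1$. By induction all the Taylor coefficients are determined, and each
depends continuously on the data in $C^\infty$.

For two formal solutions with the same data, the metrics, the graphs and the
fluids thus differ by flat terms in these coordinates. Take $z^1$ to be a collar
coordinate of $\partial\Sigma$, and shift it by $\phi_1-\phi_2$ times a cutoff.
This diffeomorphism identifies the two branes and differs from the identity by a
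flat term, which proves the first assertion.

Now let admissible data converge to those of a given solution. Their Taylor
coefficients converge to the coefficients of that solution. By Borel's lemma, the
map from smooth functions to their sequences of Taylor coefficients in $t$ is a
continuous linear surjection of Fr\'echet spaces, and so it is open. The
differences of the coefficients can therefore be realized by smooth perturbations
of $\bar g$, $\phi$ and the fluids that tend to zero in $C^\infty$. Here the
coefficients of $\bar g$ are first continued across $\partial\Sigma$ by a
continuous linear extension operator. We cut these perturbations off away from
$\Sigma$ and restore the position of the brane by the shift just described. The
result is a sequence of formal solutions with the prescribed data converging to
the given solution.

\end{document}
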